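\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]

\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\vu}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\vw}{{\bf w}}
\newcommand{\vf}{{\bf f}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Dt}{\frac{{\rm d}}{{\rm d}t}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}

\title{Global strong solutions to the compressible Navier--Stokes system\\ with large data in thin and porous domains}
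\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the three-dimensional barotropic Navier--Stokes system with constant viscosities in a domain of width $\ep$ with no-slip walls. For small $\ep$, we prove that the strong solution exists for all time if the initial density lies between two arbitrary positive constants, and the initial velocity and density gradient are bounded, in a scale invariant norm, by a small multiple of $1/\ep$. The domain may be a channel, a layer, a curved shell or a porous medium. No symmetry or periodicity is required. Apart from smoothness at scale $\ep$, we assume only volume doubling and a Poincar\'e inequality. The main tool is an estimate of De Giorgi--Nash--Moser type for the density at scales larger than $\ep$.
\end{abstract}

{\bf Key words:} Compressible Navier--Stokes system, global regularity, large data, thin domain, porous medium

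\section{Introduction}
\label{i}

Raugel and Sell \cite{RaSe} showed that the three-dimensional incompressible Navier--Stokes system has global strong solutions for large data when the domain is thin. No-slip walls were treated by Avrin \cite{Av} and by Temam and Ziane \cite{TeZi}. Bella, Feireisl, Jin and Novotn\'y \cite{BFJN} took up the compressible case. They worked in domains $\Omega=\ep\OO$, where $\OO$ is uniformly smooth and may be very large, and imposed slip conditions. They proved that a smooth solution on $[0,T]$ in a thin channel survives perturbations of size $\ep^5\exp(-C\ep^{-16/5}T)$. For the periodic channel $\mathbb T\times(\ep\mathbb T)^2$, global well-posedness for small $\ep$ and approximation by the one-dimensional system were announced by Li, Lu and Sun \cite{Lu}. Dimension reduction for weak solutions is studied in \cite{BFN,MaNo}.

We ask whether thinness gives global regularity for large data in a general geometry. The unknowns are the density $\vr$ and the velocity $\vu$, which solve
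\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0,\label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p(\vr)&=L\vu:=\mu\Delta\vu+\Big(\frac\mu3+\eta\Big)\nabla\Div\vu .\label{i2}
\end{align}
Here $\mu>0$ and $\eta\ge0$ are constants, and $p\in C^\infty(0,\infty)$ satisfies $p'>0$. The fluid fills a bounded domain $\Omega=\ep\OO\subset\R^3$ and adheres to its boundary:
\begin{equation}\label{i3}
\vu|_{\partial\Omega}=0,\qquad \vr(0,\cdot)=\vr_0,\quad \vu(0,\cdot)=\vu_0 .
\end{equation}

For this boundary value problem, global strong solutions are known near a constant state, see Matsumura and Nishida \cite{MaNi}, Valli \cite{Va}, and Danchin and Tolksdorf \cite{DaTo}. In $\R^3$, small energy suffices \cite{HLX}, while large smooth data may blow up \cite{MRRS}. The large data results in thin films and porous media that we know of concern weak solutions. They derive the Reynolds equation (Chupin and Sart \cite{ChSa}, for stationary flows) or the porous medium equation (Masmoudi \cite{Mas}; see also \cite{HNO}).

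We prove that (\ref{i1})--(\ref{i3}) has a global strong solution whenever $\ep$ is small and, roughly speaking,
\[
M^{-1}\le\vr_0\le M,\qquad |\nabla\vr_0|+|\vu_0|\le \delta_0(M)/\ep ,
\]
where $M$ is arbitrary. The precise statement is Theorem \ref{T1}. The solution need not be close to an equilibrium or to any reference solution. The constants do not depend on the diameter or the volume of $\Omega$.

In the incompressible case, friction at the walls brings the fluid to rest in a time of order $\ep^2$. Here a density variation of order one keeps driving the flow for a time of order $\ep^{-2}$, and the density has to be controlled throughout. Formally it obeys a diffusion equation of porous medium type. But the true equation (\ref{i1}) has no maximum principle, and in a general geometry there is no limit equation with which to compare. We show instead that, above the scale $\ep$, the density satisfies the inequalities of De Giorgi's theory up to an error. This error comes from the nonlocal relation between velocity and pressure. It is small provided the dissipation does not concentrate, and a reverse H\"older inequality excludes concentration. The resulting H\"older estimate gives the smallness needed to propagate regularity at the scale $\ep$.

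Several parts of the argument adapt known ideas. The separate treatment of tangential derivatives goes back to \cite{MaNi}. The reverse H\"older argument is that of Gehring \cite{Ge} and Giaquinta and Struwe \cite{GiSt}. The oscillation lemma follows De Giorgi \cite{DG} and Moser \cite{Mo}, with the logarithm used much as in \cite{GuIm}. Doubling and the Poincar\'e inequality are the usual hypotheses for scalar parabolic equations \cite{SC}. Large scale regularity originates with Avellaneda and Lin \cite{AvLi}, and was proved for stationary Stokes flow in periodic porous media by Shen \cite{Sh}.

Section \ref{k} describes the admissible domains and collects the inequalities we need. The main theorem is stated in Section \ref{m} and proved in Section \ref{u}. Section \ref{A} gives examples and consequences.

\medskip
{\bf Notation:} The mean of $g$ over a set $E$ is $\av{g}{E}$. The constants $c,C>0$ depend only on $\mu,\eta,p$, on $M$, and on the number $K$ of Section \ref{k1}. We write $a\lesssim b$ for $a\le Cb$, and $a\simeq b$ if $a\lesssim b\lesssim a$. Integrals with no indicated domain are taken over $\OO$.

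\section{Preliminaries, geometry, weighted inequalities}
\label{k}

\subsection{Admissible domains}
\label{k1}

Let $\OO\subset\R^3$ be a bounded domain. Let $d(x,y)$ be the infimum of the lengths of curves in $\OO$ joining $x$ to $y$, and put $B_r(x)=\{y\in\OO: d(x,y)<r\}$. Given $K\ge2$, we call $\OO$ \emph{$K$-admissible} if the following conditions hold.

\begin{itemize}
\item[(A1)] \emph{Smoothness.} $\OO=\{\phi>0\}$, where $\|\phi\|_{C^5(\R^3)}\le K$ and $|\phi|+|\nabla\phi|\ge1/K$.
\item[(A2)] \emph{Thinness.} $\dist(x,\partial\OO)\le K$ for all $x\in\OO$.
\item[(A3)] \emph{Doubling and Poincar\'e inequality.} For all $x\in\OO$, $r>0$ and $g\in W^{1,1}(\OO)$,
\[
|B_{2r}(x)|\le K|B_r(x)|,\qquad \av{|g-\av{g}{B_r(x)}|}{B_r(x)}\le Kr\av{|\nabla g|}{B_{Kr}(x)} .
\]
\end{itemize}

By (A1), $\OO$ is covered, with bounded overlap, by \emph{cells} of size $\simeq1$. Each cell is either an interior ball or a boundary chart, and the Sobolev inequalities and local elliptic estimates hold on the cells with uniform constants. Moreover $|B_1(x)|\simeq1$ and $|B_r(x)|\lesssim r^3$. By (A1) and (A2), every point of $\OO$ is within distance $C$ of a ball of radius $c$ lying outside $\OO$. Hence
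\begin{equation}\label{fr}
\|g\|_{L^2(\OO)}\lesssim\|\nabla g\|_{L^2(\OO)}\quad\text{for } g\in H^1_0(\OO).
\end{equation}

\subsection{Sobolev--Poincar\'e inequality}

By Haj{\l}asz and Koskela \cite[Theorem 5.1]{HaKo}, (A3) implies that there is $s=s(K)>2$ such that
\begin{equation}\label{sp}
\av{|g-\av{g}{B_r}|^s}{B_r}^{1/s}\lesssim r\av{|\nabla g|^2}{B_{5Kr}}^{1/2}.
\end{equation}
Put $\sigma=4-4/s>2$. Let $F(t,\cdot)\in H^1(\OO)$ vanish outside $B_r$ for $t$ in an interval $I$. Then (\ref{sp}) and H\"older's inequality give
\begin{equation}\label{ps}
\av{|F|^\sigma}{B_r\times I}\lesssim\Big(\sup_{t\in I}\av{F^2}{B_r}+r^2\av{|\nabla F|^2}{B_r\times I}\Big)^{\sigma/2}.
\end{equation}

\subsection{Weighted norms}

Let $\{\chi_i\}$ be a smooth partition of unity subordinate to the cells, and let $x_i$ be a point of the $i$-th cell. For $y\in\OO$ and a small $\gamma>0$ set
\[
\theta(x)=\theta_y(x)=\exp\Big(-\gamma\sum_i\chi_i(x)d(x_i,y)\Big).
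\]
Then $\theta_y\simeq e^{-\gamma d(\cdot,y)}$ and $|\nabla^k\theta|\lesssim\gamma\theta$ for $1\le k\le 3$. We write
\[
\|g\|_k=\|\theta_yg\|_{H^k(\OO)}\quad(-1\le k\le3),\qquad \tn{g}_k=\sup_{y\in\OO}\|g\|_k\simeq\sup_{y\in\OO}\|g\|_{H^k(B_1(y))}\quad(k\ge0).
\]
All estimates involving $\|\cdot\|_k$ are uniform in $y$. Summing Sobolev inequalities over the cells gives
\begin{equation}\label{pr}
\|gh\|_0\lesssim\tn{g}_j\|h\|_{2-j}\quad(j=0,1,2),\qquad \|g\|_2^2\lesssim\|g\|_1\|g\|_3 .
\end{equation}

\subsection{Lam\'e system and Ne\v cas inequality}

For $\vw$ vanishing on $\partial\OO$, and for $g\in L^2(\OO)$, we have
\begin{gather}
\|\vw\|_1^2\lesssim\|\nabla\vw\|_0^2\lesssim-\int\theta^2L\vw\cdot\vw,\qquad \|\vw\|_{k+2}\lesssim\|L\vw\|_k\quad(k=0,1),\label{la}\\
\|g\|_0\lesssim\|\nabla g\|_{-1}+\|g\|_{-1}.\label{ne}
\end{gather}
Without the weight, these follow from (\ref{fr}) and from the local estimates of \cite{ADN} and \cite{Ne}, summed over the cells. We then apply them to $\theta\vw$ and $\theta g$. The commutators carry a factor $\gamma$ and are absorbed. This fixes $\gamma=\gamma(K,\mu,\eta)$.

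\subsection{Tangential derivatives}

The six vector fields $Z_i=({\bf e}_i\times\nabla\phi)\cdot\nabla$ and $Z_{3+i}=\phi\,\partial_i$, $i=1,2,3$, are tangent to $\partial\OO$. The letter $Y$ stands for any of the products $Z_iZ_j$.

\begin{Lemma}\label{Ltan}
For $g\in H^2(\OO)$ we have $\|\nabla g\|_1\simeq\|\Delta g\|_0+\sum_Y\|Yg\|_0+\|\nabla g\|_0$.
\end{Lemma}

\begin{proof}
Only the upper bound for $\nabla^2g$ on a boundary cell needs proof. There we may assume $|\partial_3\phi|\gtrsim1$ and use $(x_1,x_2,\phi)$ as coordinates, with derivatives $D_1,D_2,D_3$. The fields $D_1,D_2$ are combinations of the $Z_j$. So $D_iD_jg$, $i,j\le2$, is bounded pointwise by the $Yg$ and $\nabla g$.

Let $G$ have compact support in the closed half-space. The tangential Fourier transform and the inequality $\|h'\|^2_{L^2}\lesssim\|h\|_{L^2}\|h''\|_{L^2}$ on the half-line give
\[
\|D_3D_iG\|_{L^2}^2\lesssim\|D_3^2G\|_{L^2}\|D_i^2G\|_{L^2},\qquad i=1,2.
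\]
The coefficient of $D_3^2$ in $\Delta$ is $|\nabla\phi|^2\gtrsim1$, so $D_3^2G$ is controlled by $\Delta G$ and the remaining derivatives. Apply this to a cut-off of $g$ minus its mean on the cell, and sum over the cells.
\end{proof}

\section{Main results}
\label{m}

We work with the strong solutions constructed by Valli \cite{Va}.

\begin{Proposition}[\cite{Va}]\label{Ploc}
Let $\Omega$ be a bounded $C^3$ domain, let $\vr_0\in H^2(\Omega)$ with $\inf\vr_0>0$, and let $\vu_0\in H^2\cap H^1_0(\Omega;\R^3)$. Then (\ref{i1})--(\ref{i3}) has a unique solution on a maximal interval $[0,T_{\max})$ such that $\vr>0$ and, for all $T<T_{\max}$,
\begin{gather*}
\vr\in C([0,T];H^2),\qquad\partial_t\vr\in C([0,T];H^1),\\
\vu\in C([0,T];H^2)\cap L^2(0,T;H^3),\qquad\partial_t\vu\in C([0,T];L^2)\cap L^2(0,T;H^1_0).
\end{gather*}
If $\|\vr\|_{H^2}+\|\vr^{-1}\|_{L^\infty}+\|\vu\|_{H^2}$ is bounded on $[0,T_{\max})$, then $T_{\max}=\infty$.
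\end{Proposition}

The data are measured locally at the scale $\ep$:
\[
\mathcal N_\ep(\vr_0,\vu_0)^2=\sup_{x\in\Omega}\frac1{\ep^3}\int_{\Omega\cap\{|x'-x|<\ep\}}\Big(\sum_{k=1}^2\ep^{2k}|\nabla^k\vr_0|^2+\sum_{k=0}^2\ep^{2k+2}|\nabla^k\vu_0|^2\Big)\,{\rm d}x'.
\]
We write $d_\Omega$ for the inner distance in $\Omega$ and $D_\Omega$ for the corresponding diameter.

\begin{Theorem}\label{T1}
Let $K,M\ge2$. There are positive constants $\ep_0,\delta_0,\alpha,c,C$, depending only on $K,M,\mu,\eta,p$, with the following property. Let $\Omega=\ep\OO$, where $0<\ep\le\ep_0$ and $\OO$ is $K$-admissible. Let $\vr_0\in H^2(\Omega)$ and $\vu_0\in H^2\cap H^1_0(\Omega;\R^3)$ satisfy
\begin{equation}\label{data}
M^{-1}\le\vr_0\le M,\qquad\mathcal N_\ep(\vr_0,\vu_0)\le\delta_0 .
\end{equation}
Then the strong solution of (\ref{i1})--(\ref{i3}) exists for all $t\ge0$, and
\begin{equation}\label{m1}
(2M)^{-1}\le\vr\le2M\quad\text{in }[0,\infty)\times\Omega .
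\end{equation}
Moreover, for $t\ge1$, $t/2\le t'\le t$ and $x,x'\in\Omega$,
\begin{gather}
|\vu(t,x)|\le C\ep\,t^{-\alpha/2},\qquad
|\vr(t,x)-\vr(t',x')|\le C\bigg(\frac{\ep+d_\Omega(x,x')+\ep|t-t'|^{1/2}}{\ep\,t^{1/2}}\bigg)^{\alpha},\label{m2}\\
\big\langle|\vr(t)-\av{\vr_0}{\Omega}|^2+\ep^{-2}|\vu(t)|^2\big\rangle_\Omega\le C\exp\big(-c\,\ep^2t/D_\Omega^2\big).\label{m3}
\end{gather}
\end{Theorem}

\begin{Remark}
The change $(\vr,\vu)\mapsto(\vr,\lambda\vu)(\lambda^2t,\lambda x)$, $\ep\mapsto\ep/\lambda$, preserves the equations up to a constant factor in the pressure. It also preserves $\mathcal N_\ep$, so (\ref{data}) is a critical condition. It allows a kinetic energy per unit volume of order $\ep^{-2}$. It also allows the density to pass from $M^{-1}$ to $M$ over a distance $C\ep$.
\end{Remark}

\begin{Remark}
The proof uses the no-slip condition and the absence of vacuum in an essential way. With the slip condition of \cite{BFJN}, the analogous statement in a flat layer would include global regularity for large two-dimensional flows, which we do not address. One step argues by contradiction, so our constants are not explicit.
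\end{Remark}

\section{Uniform estimates, proof of Theorem \ref{T1}}
\label{u}

We pass to the variable $x/\ep\in\OO$, again called $x$. We keep the time variable and put $\vv=\vu/\ep$ and $q=p(\vr)$. The system becomes
\begin{equation}\label{sys}
\partial_t\vr+\Div(\vr\vv)=0,\qquad -L\vv+\nabla q=\vf:=-\ep^2\vr(\partial_t\vv+\vv\cdot\nabla\vv),\qquad\vv|_{\partial\OO}=0 .
\end{equation}
By (\ref{data}), $\tn{\nabla\vr_0}_1+\ep^2\tn{\vv_0}_2\lesssim\delta_0$.

Let $\delta_0\le\delta\le1$. Throughout this section we \emph{assume} that, on an interval $[0,T_1]$ with $T_1<T_{\max}$,
\begin{equation}\label{hyp}
(2M)^{-1}\le\vr\le2M,\qquad\tn{\nabla\vr}_1\le\delta,\qquad\ep^2\tn{\vv}_2\le\delta .
\end{equation}
We also assume that $\delta$ and $\ep$ are below a threshold depending only on $K,M,\mu,\eta,p$. The constants $c,C$ do not depend on $\delta,\delta_0,\ep,T_1$. We will show that, for a suitable choice of the parameters, the inequalities in (\ref{hyp}) are strict.

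The energy identities below are valid in the class of Proposition \ref{Ploc}. For the transport equations this follows from \cite{DL}, since $\vv\in L^2(0,T_1;W^{1,\infty})$ vanishes on the boundary.

\subsection{Estimates on bounded time intervals}

By (\ref{pr}) and (\ref{hyp}), for $k=0,1$,
\begin{equation}\label{fk}
\|\nabla q\|_k\simeq\|\nabla\vr\|_k,\qquad\|\partial_t\vr\|_k\lesssim\|\vv\|_{k+1},\qquad\|\vf\|_k\lesssim\ep^2\|\partial_t\vv\|_k+\ep^2\tn{\vv}_2\|\vv\|_{k+1}.
\end{equation}
Since $\ep^2\tn{\vv}_2\le\delta$ is small, (\ref{la}) gives
\begin{equation}\label{el}
\|\vv\|_{k+2}\lesssim\|\nabla\vr\|_k+\ep^2\|\partial_t\vv\|_k,\qquad k=0,1.
\end{equation}

\begin{Lemma}\label{Lshort}
For $0\le t\le T_1$,
\begin{equation}\label{short}
\tn{\nabla\vr(t)}_1+\|\vr(t)-\vr_0\|_{L^\infty}\le Ce^{Ct}(\delta_0+\ep^2),\qquad\ep^2\tn{\vv(t)}_2\lesssim\delta_0+\ep^2 .
\end{equation}
For $1\le t\le T_1$ we have $\tn{\vv}_2+\tn{\partial_t\vv}_0\lesssim\delta$ and
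\begin{equation}\label{vt}
\ep^2\Dt\int\theta^2\vr|\partial_t\vv|^2+c\|\partial_t\vv\|_1^2\lesssim\|\nabla\vv\|_0^2 .
\end{equation}
\end{Lemma}

\begin{proof}
Differentiating the momentum equation in time gives
\[
\ep^2\vr(\partial_t+\vv\cdot\nabla)\partial_t\vv-L\partial_t\vv+\nabla\partial_tq=-\ep^2\partial_t\vr\,(\partial_t\vv+\vv\cdot\nabla\vv)-\ep^2\vr\,\partial_t\vv\cdot\nabla\vv .
\]
Test with $\theta^2\partial_t\vv$. By (\ref{fk}), the pressure term is at most $C\|\nabla\vv\|_0\|\partial_t\vv\|_1$. The nonlinear terms that are quadratic in $\partial_t\vv$ are at most $C\ep^2\tn{\vv}_2\|\partial_t\vv\|_1^2$, and are absorbed. The remaining term is at most $C\ep^2\tn{\vv}_2^2\|\nabla\vv\|_0\|\partial_t\vv\|_1$. Thus
\begin{equation}\label{vt0}
\ep^2\Dt\int\theta^2\vr|\partial_t\vv|^2+c\|\partial_t\vv\|_1^2\lesssim\big(1+\delta\tn{\vv}_2\big)^2\|\nabla\vv\|_0^2 .
\end{equation}

Put $N(t)=\sup_{\tau\le t}\tn{\nabla\vr(\tau)}_1\le\delta$ and $W(t)=\tn{\partial_t\vv(t)}_0$. By (\ref{el}) and (\ref{hyp}),
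\[
\big(1+\delta\tn{\vv}_2\big)\|\nabla\vv\|_0\lesssim N+\ep^2W+(\ep^2+\delta^2)\|\partial_t\vv\|_0 .
\]
After absorbing the last term, we may replace the right side of (\ref{vt0}) by $N^2+\ep^4W^2$. Integrating and taking the supremum over $y$, we get
\[
W(t)^2\lesssim e^{-ct/\ep^2}W(0)^2+N(t)^2+\ep^2\int_0^te^{-c(t-\tau)/\ep^2}W(\tau)^2\,{\rm d}\tau .
\]
The momentum equation gives $W(0)\lesssim\delta_0\ep^{-4}$. By Gronwall's lemma, with a smaller $c$,
\begin{equation}\label{W}
W(t)\lesssim\delta_0\ep^{-4}e^{-ct/\ep^2}+N(t).
\end{equation}
Together with (\ref{el}), this proves the second bound in (\ref{short}) and the bounds for $t\ge1$. Then (\ref{vt}) follows from (\ref{vt0}).

Next, integrate the same differential inequality over $I=[\tau,\tau+\ep^2]\cap[0,t]$. By (\ref{W}) and the Cauchy--Schwarz inequality,
\[
\int_I\|\partial_t\vv\|_1\lesssim\ep^2\big(\delta_0\ep^{-4}e^{-c\tau/\ep^2}+1\big).
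\]
Summing over $\tau\in\ep^2\mathbb N_0$ and using (\ref{el}) gives
\[
\int_0^t\|\vv\|_3\lesssim\delta_0+\ep^2(1+t)+\int_0^tN .
\]
Differentiate the continuity equation once and twice in $x$ and use (\ref{pr}), (\ref{hyp}). This gives
\[
\Dt\int\theta^2\big(|\nabla\vr|^2+|\nabla^2\vr|^2\big)\lesssim\|\nabla\vr\|_1\|\vv\|_3 .
\]
Hence $N(t)\lesssim\delta_0+\ep^2(1+t)+\int_0^tN$, and Gronwall's lemma bounds $N$. Finally, (\ref{fk}), (\ref{el}) and (\ref{W}) give
\[
\tn{\vr(t)-\vr_0}_0\lesssim\int_0^t\tn{\vv}_2\lesssim\delta_0+\int_0^tN .
\]
The embedding $H^2\subset L^\infty$ on the cells completes the proof.
\end{proof}

\subsection{Higher order estimates}

From now on $t\ge1$. We show that the higher norms are damped, with only the dissipation as a source.

\begin{Lemma}\label{LH}
There is a continuous function $H\ge0$ on $\OO\times[1,T_1]$ such that, with $\theta=\theta_y$,
\begin{gather}
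H(y,t)^2\simeq\|\nabla\vr(t)\|_1^2+\ep^2\|\partial_t\vv(t)\|_0^2,\label{H1}\\
\partial_tH^2+cH^2\le C\int\theta_y^2|\nabla\vv|^2\,{\rm d}x .\label{H2}
\end{gather}
\end{Lemma}

\begin{proof}
Put $X=\|\nabla q\|_1$, $V=\|\vv\|_3$ and $P=\|\vv\|_2+\|\vf\|_1$. By (\ref{sys}) and (\ref{la}),
\[
\|\nabla q\|_0\lesssim P,\qquad V\lesssim X+\|\vf\|_1 .
\]
With $a=\vr p'(\vr)\simeq1$ and $D_t=\partial_t+\vv\cdot\nabla$, the pressure solves
\begin{equation}\label{qeq}
D_tq+a\Div\vv=0 .
\end{equation}
We apply derivatives of order at most two to (\ref{qeq}). The commutators with $\vv\cdot\nabla$ and with $a$ are bounded in $\|\cdot\|_0$ by $C\delta V$, by (\ref{pr}) and (\ref{hyp}). In the energy identities, the terms produced by $\Div(\theta^2\vv)$ and by $D_ta$ are likewise at most $C\delta VX$.

\emph{The Laplacian.} Let $\nu=4\mu/3+\eta$. The divergence of the momentum equation reads $\nu\Delta\Div\vv=\Delta q-\Div\vf$. Apply $\Delta$ to (\ref{qeq}) and test with $\theta^2\Delta q$:
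\[
\Dt\|\Delta q\|_0^2+c\|\Delta q\|_0^2\lesssim P^2+\delta VX .
\]

\emph{Tangential derivatives.} The field $Y\vv$ vanishes on $\partial\OO$. The commutators $[Y,\Div]$ and $[Y,\nabla]$ have order two, and $[Y,L]$ has order three. None of them has a term of order zero. Therefore
\begin{align*}
D_tYq+a\Div Y\vv&=G, &&\|G\|_0\lesssim P+\delta V,\\
-LY\vv+\nabla Yq&={\bf F}, &&\|{\bf F}\|_{-1}\lesssim\|\vf\|_1+\|\vv\|_2+\|\nabla q\|_0\lesssim P .
\end{align*}
Test these equations with $\theta^2Yq/a$ and $\theta^2Y\vv$, and add. The terms $\int\theta^2Yq\Div Y\vv$ cancel. The term in which the derivative falls on $\theta$ is at most $CX\|\vv\|_2$. So
\[
\Dt\int\frac{\theta^2}{a}|Yq|^2+c\|Y\vv\|_1^2\lesssim P^2+XP+\delta VX .
\]
By (\ref{ne}) and the second equation, $\|Yq\|_0\lesssim\|Y\vv\|_1+P$. We may therefore replace $\|Y\vv\|_1^2$ by $\|Yq\|_0^2$ on the left.

\emph{First derivatives.} From (\ref{qeq}) and $\|\nabla q\|_0\lesssim P$,
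\[
\Dt\|\nabla q\|_0^2+\|\nabla q\|_0^2\lesssim P^2+XP+\delta VX .
\]

Let $E=\|\Delta q\|_0^2+\sum_Y\int\theta^2|Yq|^2/a+\|\nabla q\|_0^2$. By Lemma \ref{Ltan}, $E\simeq X^2$. Add the three estimates, and use $V\lesssim X+\|\vf\|_1$ and $\|\vv\|_2^2\lesssim V\|\nabla\vv\|_0$. For small $\delta$ we obtain
\[
\Dt E+c(X^2+V^2)\lesssim\|\nabla\vv\|_0^2+\|\vf\|_1^2 .
\]
For $t\ge1$, (\ref{fk}) and Lemma \ref{Lshort} give $\|\vf\|_1\lesssim\ep^2(\|\partial_t\vv\|_1+V)$. Adding (\ref{vt}) absorbs this term. Thus $H^2=E+\ep^2\int\theta^2\vr|\partial_t\vv|^2$ has the required properties.
\end{proof}

By (\ref{H1}), (\ref{el}), (\ref{fk}) and Lemma \ref{Lshort}, at each $(y,t)$,
\begin{equation}\label{dom}
|\vv(y,t)|+\|\vv\|_2+\|\nabla\vr\|_1+\|\partial_t\vr\|_0+\ep^{-1}\|\vf\|_0\lesssim H(y,t)\lesssim\delta .
\end{equation}
In particular, for any $F\ge0$,
\begin{equation}\label{dom2}
\int F\,\big(|\vv|^2+|\nabla\vv|^2+|\nabla\vr|^2+\ep^{-2}|\vf|^2\big)\lesssim\int\Big(\sup_{B_1(y)}F\Big)H(y)^2\,{\rm d}y .
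\end{equation}
By (\ref{H2}) and (\ref{dom}), $\partial_tH^2\lesssim H^2$. Comparing the weights $\theta_y$ and $\theta_{y'}$, we conclude that
\begin{equation}\label{slow}
H(y',t')\le Ce^{\gamma d(y,y')+C(t'-t)}H(y,t)\qquad\text{for }t'\ge t\ge1 .
\end{equation}

Fix $t_0\in(1,T_1]$. Equip $\OO\times(-\infty,t_0]$ with the metric $\max\{d(x,x'),|t-t'|^{1/2}\}$. Its balls $Q_r(z)$, $z=(x,t)$, have the doubling property. We only use balls contained in $\{t>1\}$. For $z_0=(x_0,t_0)$, the ball $Q_r(z_0)$ is the backward cylinder $B_r(x_0)\times(t_0-r^2,t_0]$. By (\ref{dom}) and (\ref{slow}),
\begin{equation}\label{unit}
H(z)\lesssim\av{H}{Q_1(z)},\qquad\osc_{Q_\ell(z)}\vr\le C_\ell\,H(x,t-\ell^2)\quad(\ell\ge1).
\end{equation}
For the second bound, the oscillation at a fixed time is controlled by $\nabla\vr\in H^1$, and the variation in time of $\av{\vr}{B_1(x)}$ is controlled by $\partial_t\vr\in L^2$.

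The next lemma is a converse to (\ref{dom2}). We write $\beta^{[\ell]}(z)=\sup_{Q_\ell(z)}\beta$.

\begin{Lemma}\label{Lloc}
Let $\ell\ge1$, and let $\beta\ge0$ be bounded and vanish for $t\le1+(\ell+1)^2$. Then, with $c,C$ independent of $\ell$,
\begin{equation}\label{loc}
\iint\beta H^2\le C\iint\beta^{[\ell]}|\nabla\vv|^2+Ce^{-c\ell}\iint\beta^{[\ell+1]}H^2 .
\end{equation}
\end{Lemma}

\begin{proof}
By (\ref{H2}),
\[
H(y,t)^2\le e^{-c\ell/2}H(y,t-\ell/2)^2+C\int_{t-\ell/2}^te^{-c(t-\tau)}\int\theta_y^2|\nabla\vv(\tau)|^2\,{\rm d}x\,{\rm d}\tau .
\]
Suppose $d(x,y)\ge\ell$. Take a point at distance $\ell$ from $y$ on an almost shortest curve from $y$ to $x$. For $y'$ in the unit ball around this point, $\theta_y(x)\lesssim e^{-\gamma\ell}\theta_{y'}(x)$. Hence, by (\ref{dom}),
\[
\int_{\OO\setminus B_\ell(y)}\theta_y^2|\nabla\vv|^2\lesssim e^{-2\gamma\ell}\int_{B_{\ell+1}(y)}H^2 .
\]
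Now multiply the first inequality by $\beta(y,t)$ and integrate. The claim follows from Fubini's theorem, since $\int\theta_y(x)^2\,{\rm d}y\lesssim1$ and $|B_{\ell+1}|\lesssim\ell^3$.
\end{proof}

\subsection{Entropy inequalities}

\begin{Lemma}\label{Lent}
Let $\Phi\in C^2$ be convex, let $\zeta=\zeta(x,t)\ge0$ be Lipschitz, and put $b=\zeta^2\vr\,\Phi''(\vr)/p'(\vr)$. Then
\begin{equation}\label{ent}
\begin{split}
\Dt\int\Phi(\vr)\zeta^2+\mu\int b|\nabla\vv|^2\le{}&\int\Phi(\vr)\partial_t\zeta^2+C\int|\Phi'(\vr)|\,\zeta|\nabla\zeta|\,|\vv|\\
&+C\int\Big(\osc_{B_2(y)}b+\ep\sup_{B_2(y)}b\Big)H(y)^2\,{\rm d}y ,
\end{split}
\end{equation}
where $C$ does not depend on $\Phi$ or $\zeta$.
\end{Lemma}

\begin{proof}
The continuity equation gives
\[
\Dt\int\Phi(\vr)\zeta^2=\int\Phi(\vr)\partial_t\zeta^2+2\int\Phi'(\vr)\zeta\,\vr\vv\cdot\nabla\zeta+\int b\,\vv\cdot\nabla q .
\]
Let $\tilde b(x)$ be the mean of $b$ with respect to the weight $(1-d(x,\cdot))_+$. Then $\tilde b\ge0$ and $|b-\tilde b|+|\nabla\tilde b|\lesssim\osc_{B_1(x)}b$. Testing the momentum equation with $\tilde b\vv$ yields
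\[
\int\tilde b\,\vv\cdot\nabla q\le-\mu\int\tilde b|\nabla\vv|^2+C\int|\nabla\tilde b||\vv||\nabla\vv|+\int\tilde b|\vf||\vv| .
\]
Replace $\tilde b$ by $b$ in the first two integrals, and estimate all error terms by (\ref{dom2}).
\end{proof}

\begin{Lemma}\label{LCP}
There is $A=A(K)\ge6$ such that, for $r\ge1$, $k\in\R$, and concentric balls with $Q_{Ar}\subset\{t>1\}$,
\begin{gather}
\av{H^2}{Q_r}\lesssim r^{-2}\av{|\vr-k|^2}{Q_{4r}}+(\delta+\ep+r^{-1})\av{H^2}{Q_{6r}},\label{cac}\\
\av{|\vr-\av{\vr}{Q_r}|^j}{Q_r}\lesssim r^j\av{H^j}{Q_{Ar}},\qquad j=1,2.\label{poi}
\end{gather}
\end{Lemma}

\begin{proof}
Use (\ref{ent}) with $\Phi=(\vr-k)^2$ and a cut-off $\zeta$ that equals $1$ on $Q_{2r}$, vanishes outside $Q_{4r}$, and satisfies $r|\nabla\zeta|+r^2|\partial_t\zeta|\lesssim1$. Then $b\simeq\zeta^2$ and $\osc_{B_2}b\lesssim\delta+r^{-1}$. By (\ref{fr}),
\[
\int\zeta^2|\vv|^2\lesssim\int\zeta^2|\nabla\vv|^2+r^{-2}\int_{B_{4r}}H^2 .
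\]
Young's inequality now bounds $\av{|\nabla\vv|^2}{Q_{2r}}$ by the right side of (\ref{cac}). Lemma \ref{Lloc} with $\beta=1_{Q_r}$ and $\ell=r$ gives (\ref{cac}).

For (\ref{poi}), let $\chi$ be a spatial cut-off between $B_r$ and $B_{2r}$, and let $m(t)=\int\chi\vr/\int\chi$. The continuity equation gives $|m'|\lesssim r^{-1}\av{H}{B_{2r}}$. So $m$ varies by at most $Cr\av{H}{Q_{2r}}$ over the time span of $Q_r$. At each time we estimate $\vr-m$ on $B_{2r}$ by (A3) or (\ref{sp}), and use $\int_{B_{r'}}|\nabla\vr|^j\lesssim\int_{B_{r'+1}}H^j$, which follows from (\ref{dom}).
\end{proof}

\subsection{Equi-integrability of the dissipation}

The error in (\ref{ent}) is small only where $b$ varies slowly. We show that a set of small measure carries only a small part of $\iint H^2$.

\begin{Lemma}\label{Lequi}
There is $\Lambda>1$ with the following property. Let $R\ge\Lambda$, $Q_R=Q_R(z_0)\subset\{t>1\}$ and $\lambda_*=\av{H^2}{Q_R}^{1/2}$. Then, for every integer $n\ge1$,
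\begin{equation}\label{equi}
\iint_{Q_{R/2}\cap\{H>\Lambda^{3n+2}\lambda_*\}}H^2\le\frac Cn\,\lambda_*^2|Q_R| .
\end{equation}
\end{Lemma}

\begin{proof}
Put $A_1=5A$. We first claim that, for $r\ge1$ and $Q_{A_1r}\subset\{t>1\}$,
\begin{equation}\label{rh}
\av{H^2}{Q_r}\le\frac12\av{H^2}{Q_{A_1r}}+C\av{H}{Q_{A_1r}}^2 .
\end{equation}
Let $0<\kappa<1/A$ and $r\ge1/\kappa$. Cover $Q_{4r}$ by balls of radius $\kappa r$ whose $A$-fold enlargements lie in $Q_{5r}$ and have bounded overlap. Apply (\ref{poi}) with $j=2$ on each small ball. Compare the mean of $\vr$ on that ball with $k=\av{\vr}{Q_{5r}}$ by (\ref{poi}) with $j=1$. This gives
\[
r^{-2}\av{|\vr-k|^2}{Q_{4r}}\le C\kappa^2\av{H^2}{Q_{A_1r}}+C_\kappa\av{H}{Q_{A_1r}}^2 .
\]
Insert this in (\ref{cac}). For $\kappa,\delta,\ep$ small, we obtain (\ref{rh}) for all $r\ge1/\kappa$. For $1\le r\le1/\kappa$, (\ref{rh}) follows from the first inequality in (\ref{unit}).

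Take $\Lambda$ large. We may assume $\lambda_*>0$. Let $\lambda\ge\Lambda\lambda_*$, and let $z\in Q_{R/2}$ satisfy $H(z)>\Lambda\lambda$. Then $\av{H^2}{Q_1(z)}>\lambda^2$ by (\ref{unit}). By doubling, $\av{H^2}{Q_r(z)}<\lambda^2$ for $R/(10A_1)\le r\le R/2$. So there is a largest $r=r(z)\in[1,R/(10A_1)]$ with $\av{H^2}{Q_r(z)}\ge\lambda^2$.

Put $Q=Q_{A_1r}(z)$. The means of $H^2$ over $Q$ and over $Q_{5A_1r}(z)$ are less than $\lambda^2$. Hence (\ref{rh}) gives $\av{H}{Q}\ge c\lambda$. The complement of
\[
F_\lambda=\{\lambda/\Lambda\le H\le\Lambda\lambda\}
\]
contributes at most $2\lambda/\Lambda$ to this mean. For large $\Lambda$, the Cauchy--Schwarz inequality therefore gives $\iint_{Q\cap F_\lambda}H^2\ge c\lambda^2|Q|$.

By Vitali's lemma there are disjoint balls $Q^i\subset Q_R$ of this kind whose fivefold enlargements cover $Q_{R/2}\cap\{H>\Lambda\lambda\}$. Thus
\[
\iint_{Q_{R/2}\cap\{H>\Lambda\lambda\}}H^2\lesssim\lambda^2\sum_i|Q^i|\lesssim\iint_{Q_R\cap F_\lambda}H^2 .
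\]
Sum this over $\lambda=\Lambda^{3j+1}\lambda_*$, $j=1,\dots,n$. The corresponding sets $F_\lambda$ are disjoint, and (\ref{equi}) follows.
\end{proof}

\subsection{Decay of oscillations}

For balls centered at $z_0=(x_0,t_0)$, define
\[
e(r)=r\av{H^2}{Q_r}^{1/2}.
\]

\begin{Proposition}\label{Pdec}
There are $\vartheta\in(0,1/2)$, $\delta_1>0$ and $R_0\ge1$, depending only on $K,M,\mu,\eta,p$, such that
\[
e(\vartheta R)\le\tfrac12e(R)
\]
whenever (\ref{hyp}) holds with $\delta+\ep\le\delta_1$, $R\ge R_0$ and $Q_R\subset\{t>1\}$.
\end{Proposition}

\begin{proof}
The number $\vartheta$ is fixed in Step 4, in terms of $K,M,\mu,\eta,p$ only. Suppose that no $\delta_1,R_0$ work for this $\vartheta$. Then there is a sequence of admissible domains, solutions and cylinders with $\delta\to0$, $\ep\to0$, $R\to\infty$ and $e(\vartheta R)>e(R)/2$. We omit the index of the sequence. Limits and the symbol $o(\cdot)$ refer to it, and we pass to subsequences freely. We will only take limits of numbers, so the domains need not converge. Put
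\[
\omega=e(R)>0,\qquad w=\big(\vr-\av{\vr}{Q_{R/A}}\big)/\omega .
\]
By (\ref{poi}), $\av{w^2}{Q_{R/A}}\lesssim1$.

\medskip
\emph{Step 1: a scalar entropy inequality.} Fix a convex $\Phi$ such that $\Phi''$ is bounded and Lipschitz, and a function $\Psi\ge0$ with $(\Phi')^2\le\Phi''\Psi$. Let $0\le\zeta\le1$ vanish for $x\notin B_{R/4}$, with $R|\nabla\zeta|+R^2|\partial_t\zeta|$ bounded along the sequence. We claim that, uniformly in $t_0-R^2/16\le t_1<t_2\le t_0$,
\begin{equation}\label{dg}
\begin{split}
\Big[\int\Phi(w)\zeta^2\Big]_{t_1}^{t_2}&+c\int_{t_1}^{t_2}\!\!\int\Phi''(w)\zeta^2|\nabla w|^2\\
&\le\int_{t_1}^{t_2}\!\!\int\Big(\Phi(w)\partial_t\zeta^2+C\Psi(w)|\nabla\zeta|^2\Big)+o(|B_R|),
\end{split}
\end{equation}
where $c,C$ do not depend on $\Phi$ or $\zeta$.

Note that $\omega^{-2}\iint_{Q_R}H^2=|B_R|$. By Lemma \ref{Lequi}, if the functions $F\ge0$ are uniformly bounded, vanish outside $Q_{R/2}$ and satisfy $\av{F}{Q_R}\to0$, then
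\begin{equation}\label{small}
\omega^{-2}\iint FH^2=o(|B_R|).
\end{equation}
Let $\beta=\Phi''(w)\zeta^21_{[t_1,t_2]}(t)$, and fix $\ell\ge1$. By (\ref{unit}), the mean of $\osc_{Q_\ell(z)}w$ over $z\in Q_{R/2}$ is at most $C_\ell/R$. The times within $\ell^2$ of $t_1$ or $t_2$ form a vanishing fraction of $Q_R$. Hence (\ref{small}) applies to $F(z)=\osc_{Q_\ell(z)}\beta$, uniformly in $t_1,t_2$. This has three consequences.

First, apply (\ref{ent}) to the function $\vr\mapsto\Phi(w)$ on $[t_1,t_2]$. Then $b=\omega^{-2}\beta\vr/p'(\vr)$. Since $\osc_{B_2}\vr\lesssim\delta\to0$ and $\ep\to0$, the last term in (\ref{ent}) contributes $o(|B_R|)$.

Second, in (\ref{loc}) we have $\beta^{[\ell]}\le\beta+\osc_{Q_\ell}\beta$. By (\ref{dom2}) and (\ref{small}),
\[
\omega^{-2}\iint\beta H^2\le C\omega^{-2}\iint\beta|\nabla\vv|^2+\big(Ce^{-c\ell}\sup\Phi''+o(1)\big)|B_R| .
\]
As $\ell$ is arbitrary, the last term may be replaced by $o(|B_R|)$.

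Third, (\ref{dom2}) and (\ref{small}) give
\[
\iint\beta|\nabla w|^2\le C\omega^{-2}\iint\beta H^2+o(|B_R|).
\]

Finally, since $|\vv|\lesssim H$, the flux term in (\ref{ent}) is at most
\[
C\big(\beta H^2/\omega^2\big)^{1/2}\big(\Psi(w)|\nabla\zeta|^2\big)^{1/2}
\]
pointwise. Young's inequality gives (\ref{dg}). Since $\Phi$ is arbitrary, (\ref{dg}) also holds for every fixed affine function of $w$.

\medskip
Below, $r$ is a fixed multiple of $R$ with $r\le R/A$. For a fixed interval $J$, we say that \emph{$w\in J$ on $Q_r$} if $\av{\dist(w,J)^2}{Q_r}\to0$.

\medskip
\emph{Step 2: local boundedness.} There is a constant $C_*$ such that, for $k\in\R$ and $m>0$,
\begin{equation}\label{bd}
\limsup\av{(w-k)_+^2}{Q_r}\le m^2\quad\Longrightarrow\quad w\in(-\infty,k+C_*m]\ \text{ on }Q_{r/2}.
\end{equation}
The same holds for affine functions of $w$.

To see this, let $h>0$ and put
\[
k_n=k+h(1-2^{-n}),\qquad r_n=\tfrac r2(1+2^{-n}),\qquad y_n=\limsup\av{(w-k_n)_+^21_{Q_{r_n}}}{Q_r}.
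\]
Let $\Phi$ vanish on $(-\infty,k_n]$, with $\Phi''(w)=2\min\{1,(w-k_n)_+/(k_{n+1}-k_n)\}$. Then
\[
(w-k_{n+1})_+^2\le\Phi(w)\le(w-k_n)_+^2 .
\]
Since $\Phi''$ is nondecreasing, we may take $\Psi=2(w-k_n)_+^2$. Let $\zeta$ be a cut-off between $Q_{r_{n+1}}$ and $Q_{r_n}$, and let $F=\zeta(w-k_{n+1})_+$. By (\ref{dg}) and (\ref{ps}),
\[
\limsup\av{F^\sigma}{Q_r}\lesssim(4^ny_n)^{\sigma/2}.
\]
On $Q_{r_{n+2}}\cap\{w>k_{n+2}\}$ we have $F\ge h2^{-n-2}$. Therefore
\[
y_{n+2}\le C^{n+1}h^{2-\sigma}y_n^{\sigma/2}.
\]
Since $\sigma>2$ and $y_0\le m^2$, it follows that $y_{2n}\to0$ if $h=C_*m$ with $C_*$ large. As $\limsup\av{(w-k-h)_+^2}{Q_{r/2}}\lesssim y_{2n}$ for every $n$, this proves (\ref{bd}).

\medskip
\emph{Step 3: reduction of the range.} There is a constant $\xi\in(0,1)$ with the following property. If $w\in J$ on $Q_r$, with $J$ bounded, then along a subsequence $w\in J'$ on $Q_{r/(8K)}$, where $|J'|=(1-\xi)|J|$.

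After an affine change, $J=[0,1]$. Put $r'=r/(2K)$ and $I=(t_0-r'^2,t_0-r'^2/2)$. Replacing $w$ by $1-w$ if necessary, we may assume that $\{w\ge1/2\}$ fills at least half of $B_{r'}\times I$.

Let $\xi$ be small and $\Gamma=\log(1/\xi)$. Let $\chi$ equal $1$ on $(-\infty,1/4]$, equal $0$ on $[1/2,\infty)$, and be affine in between. Define $\Phi$ by
\[
\Phi=0\ \text{ on }[1/2,\infty),\qquad\Phi''(w)=\frac{\chi(w)}{(\xi+w_+)^2}.
\]
Then $(\Phi')^2\le\Phi''(1+w_-/\xi)^2$, and
\[
0\le\Phi(w)-\Phi(w_+)\le C_\xi(w_-+w_-^2),\qquad\Phi(w_+)\lesssim\Gamma,\qquad\Phi(w)\ge c\Gamma\ \text{ for }w\le2\xi .
\]
Recall that $\av{w_-^2}{Q_r}\to0$. The function $G=\Phi(w_+)$ satisfies $|\nabla G|^2\le\Phi''(w)|\nabla w|^2$. So (\ref{dg}), with a cut-off between $Q_{r/2}$ and $Q_r$, gives
\[
r^2\av{|\nabla G|^2}{Q_{r/2}}\lesssim\Gamma+o(1).
\]

For at least one third of the times in $I$, the set $\{w\ge1/2\}$ fills at least a quarter of $B_{r'}$. By Chebyshev's inequality, we can choose such a time $t_1$ at which also
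\[
r^2\av{|\nabla G(t_1)|^2}{B_{r/2}}\lesssim\Gamma+o(1),\qquad\av{w_-(t_1)^2}{B_{r'}}=o(1).
\]
Since $G(t_1)$ vanishes on a quarter of $B_{r'}$, (A3) yields $\av{\Phi(w(t_1))}{B_{r'}}\lesssim\Gamma^{1/2}+o(1)$.

Now apply (\ref{dg}) from $t_1$ onward, with a time independent cut-off between $B_{r'/2}$ and $B_{r'}$. We get
\[
\sup_{t_1\le t\le t_0}\av{\Phi(w(t))}{B_{r'/2}}\lesssim\Gamma^{1/2}+o(1).
\]
Thus $\{w\le2\xi\}$ fills at most a fraction $C\Gamma^{-1/2}+o(1)$ of $Q_{r'/2}$, and
\[
\limsup\av{(2\xi-w)_+^2}{Q_{r'/2}}\le C\xi^2\Gamma^{-1/2}.
\]
Fix $\xi$ so small that $C_*(C\Gamma^{-1/2})^{1/2}\le1$. Then (\ref{bd}), applied to $-w$, shows that $w\in[\xi,1]$ on $Q_{r'/4}$.

\medskip
\emph{Step 4: conclusion.} By Step 2, $w\in[-C,C]$ on $Q_{R/(2A)}$. Apply Step 3 $n$ times and define $\vartheta$ by $4\vartheta=(8K)^{-n}/(2A)$. Then $w$ lies, on $Q_{4\vartheta R}$, in an interval of length $C(1-\xi)^n$. By (\ref{cac}) with $r=\vartheta R$,
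\[
\limsup\frac{e(\vartheta R)}{\omega}\le C(1-\xi)^n .
\]
The constant $C$ depends neither on $n$ nor on the sequence. Fix $n$ so that the right side is at most $1/4$. This determines $\vartheta$ and gives the contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Assume (\ref{hyp}) with $\delta+\ep\le\delta_1$. Let $t_0\le T_1$ be large, let $z_0=(x_0,t_0)$, and put
\[
R=(t_0-1)^{1/2},\qquad\zeta(x)=e^{-d(x,x_0)/R}.
\]
By doubling, $\int\zeta^2\lesssim|B_R|$.

\medskip
\emph{The H\"older estimate.} For $R\ge2/\gamma$ we have $\int\theta_y(x)^2\zeta(y)^2\,{\rm d}y\lesssim\zeta(x)^2$. Integrating (\ref{H2}) against $\zeta^2$ therefore gives
\begin{equation}\label{Hz}
\Dt\int\zeta^2H^2+c\int\zeta^2H^2\lesssim\int\zeta^2|\nabla\vv|^2 .
\end{equation}
Add a small multiple $c'$ of (\ref{Hz}) to (\ref{ent}) with $\Phi=\vr^2$. The last term of (\ref{ent}) is at most $C(\delta+\ep+R^{-1})\int\zeta^2H^2$, and the flux term is at most $CR^{-1}\int\zeta^2H$. For $\delta+\ep+R^{-1}$ small we obtain
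\[
\Dt\int\zeta^2(\vr^2+c'H^2)+c\int\zeta^2H^2\lesssim R^{-2}\int\zeta^2 .
\]
Integration over $(1,t_0)$ gives
\begin{equation}\label{top}
\int_1^{t_0}\!\!\int\zeta^2H^2\lesssim|B_R|,\qquad\text{and so}\qquad e(R)\lesssim1 .
\end{equation}
Let $\alpha=\log2/\log(1/\vartheta)$. Iterating Proposition \ref{Pdec}, we get $e(r)\lesssim(r/R)^\alpha$ for $1\le r\le R$. Now use (\ref{unit}), and sum (\ref{poi}) over dyadic radii. This yields
\begin{equation}\label{hol}
H(z_0)\le C_1R^{-\alpha},\qquad|\vr(z_0)-\av{\vr}{Q_r}|\le C_1(r/R)^\alpha\quad(1\le r\le R).
\end{equation}
The constant $C_1$ does not depend on $\delta$.

\medskip
\emph{The range of the density.} Let $J=[M^{-1}-(10M)^{-1},\,M+(10M)^{-1}]$. By (\ref{short}), $\vr(1,\cdot)$ takes values in $J$ if $\delta_0$ and $\ep$ are small. Apply (\ref{ent}) with $\Phi(\vr)=\dist(\vr,J)^4$. Then $b=\psi^2$, where
\[
\psi\simeq\zeta\dist(\vr,J),\qquad|\nabla\psi|\lesssim\zeta(|\nabla\vr|+R^{-1}).
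\]
The flux term is at most $CR^{-1}\int\zeta\Phi(\vr)^{1/2}\psi|\vv|$. By (\ref{fr}) and (\ref{dom}),
\[
\int\psi^2|\vv|^2\lesssim\int b|\nabla\vv|^2+(\delta^2+R^{-2})\int\zeta^2H^2 .
\]
Consequently
\[
\Dt\int\Phi(\vr)\zeta^2\lesssim R^{-2}\int\Phi(\vr)\zeta^2+(\delta+\ep+R^{-1})\int\zeta^2H^2 .
\]
Gronwall's lemma and (\ref{top}) give $\av{\Phi(\vr)}{Q_R}\lesssim\delta+\ep+R^{-1}$. Take $r=\kappa R\ge1$ in (\ref{hol}), with $0<\kappa<1$. By Jensen's inequality and doubling,
\begin{equation}\label{rng}
\dist(\vr(z_0),J)\le C_1\kappa^\alpha+C_\kappa(\delta+\ep+R^{-1})^{1/4}.
\end{equation}

\medskip
\emph{Choice of the parameters.} We proceed in the following order.
\begin{enumerate}
\item Fix $\kappa$ so that $C_1\kappa^\alpha\le(20M)^{-1}$.
\item Fix $\delta\le\delta_1/2$ so small that all previous estimates apply when $\ep\le\delta$ and $R^{-1}\le\delta$, and so that $C_\kappa(3\delta)^{1/4}\le(20M)^{-1}$.
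\item Fix $T\ge2$ so large that, for $t_0\ge T$, we have $R\ge\max\{\delta^{-1},\kappa^{-1}\}$, and (\ref{hol}) and (\ref{dom}) imply $\tn{\nabla\vr(t_0)}_1\le\delta/2$.
\item Fix $\delta_0,\ep_0\le\delta$ so small that the bounds in (\ref{short}) are at most $\min\{\delta/2,(10M)^{-1}\}$ for $t\le T$, and so that (\ref{hyp}) is strict at $t=0$.
\end{enumerate}
Suppose that (\ref{hyp}) holds on $[0,T_1]$. The third inequality in (\ref{hyp}) is strict by (\ref{short}). The first two are strict for $t\le T$ by (\ref{short}), and for $t\ge T$ by (\ref{hol}) and (\ref{rng}). All the quantities in (\ref{hyp}) are continuous in time, so (\ref{hyp}) holds on $[0,T_{\max})$. Since $\OO$ is bounded, Proposition \ref{Ploc} gives $T_{\max}=\infty$. This also proves (\ref{m1}).

\medskip
\emph{Large time estimates.} For bounded $t\ge1$, (\ref{m2}) follows from (\ref{dom}) and (\ref{m1}). For large $t$, the velocity bound follows from (\ref{dom}) and (\ref{hol}).

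For the density, let $r$ be $1$ plus the parabolic distance between the two rescaled points. We may assume that $r$ is much smaller than $t^{1/2}$. Apply (\ref{hol}) at both points. Both backward cylinders of radius $r$ lie in one backward cylinder of radius $2r$, and (\ref{poi}) compares the two means. Returning to the original variables gives (\ref{m2}).

Finally, let $\bar\vr=\av{\vr_0}{\OO}$, which is the mean of $\vr(t)$ for all $t$. Combine (\ref{Hz}) and (\ref{ent}) with $\zeta=1$ and $\Phi=(\vr-\bar\vr)^2$:
\[
\Dt\int\big((\vr-\bar\vr)^2+c'H^2\big)+c\int H^2\le0 .
\]
By (\ref{sp}) and (\ref{dom2}), $\int(\vr-\bar\vr)^2\lesssim(D_\Omega/\ep)^2\int H^2$. Since $D_\Omega/\ep\gtrsim1$ and $|\vv|\lesssim H$, we obtain (\ref{m3}). \qed

\section{Applications to thin and porous domains}
\label{A}

Condition (A3) is invariant under dilations. It holds in every convex domain with an absolute constant. It is also preserved by bi-Lipschitz maps, with a controlled change of $K$. Consequently, for each of the following families $\Omega_\ep$, the domain $\ep^{-1}\Omega_\ep$ is $K$-admissible with $K$ independent of $\ep$.

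\begin{itemize}
\item[(a)] \emph{Channels and layers.} The domain $\Omega_\ep$ is uniformly bi-Lipschitz to $(0,l)\times(0,\ep)^2$ or to $(0,l)^2\times(0,\ep)$, and $\ep^{-1}\Omega_\ep$ satisfies (A1). The length $l\ge\ep$ is arbitrary. The domain may be bent, its width may vary, and its walls may oscillate at the scale $\ep$. Edges have to be rounded at that scale.

\item[(b)] \emph{Closed pipes and shells.} The domain $\Omega_\ep$ is the $\ep$-neighborhood of a smooth embedded closed curve, or of a smooth connected closed surface, with $\ep$ small. It is covered by a fixed number of overlapping pieces, each uniformly bi-Lipschitz to a convex set.

\item[(c)] \emph{Porous media.} Remove from a smooth bounded domain $G$ a family of closed balls of radius $\ep$, at distance at least $\ep$ from each other and from $\partial G$. Assume that every point of $G$ is within a fixed multiple of $\ep$ of some ball. The arrangement is otherwise arbitrary. A function extends into each hole with its gradient controlled in $L^1$ by the gradient on the surrounding shell, so (A3) is inherited from $G$.
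\end{itemize}

We obtain the following compressible counterpart of the theorem of Raugel and Sell.

\begin{Corollary}
Let $\Omega_\ep$ be one of the families (a)--(c), and let $M\ge2$ and $a<1$. There is $\ep_1>0$ such that, for $\ep\le\ep_1$, all data with $\vu_0|_{\partial\Omega_\ep}=0$ and
\[
M^{-1}\le\vr_0\le M,\qquad|\nabla^k\vr_0|\le M\ep^{1-a-k}\ \ (k=1,2),\qquad|\nabla^k\vu_0|\le M\ep^{-a-k}\ \ (k=0,1,2)
\]
generate a unique global strong solution, which satisfies (\ref{m1})--(\ref{m3}).
\end{Corollary}

\begin{proof}
We have $\mathcal N_\ep(\vr_0,\vu_0)\lesssim\ep^{1-a}$, so Theorem \ref{T1} applies.
\end{proof}

In particular, $\vr_0$ may be the restriction of any fixed smooth positive function when the domains stay in a bounded set. The solutions are also robust in the sense of \cite{BFJN}. The admissible perturbations do not depend on time, and their size grows as $\ep\to0$.

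\begin{Corollary}
In the setting of Theorem \ref{T1}, let $\mathcal N_\ep(\vr_0,\vu_0)\le\delta_0/2$. Let $\tilde\vr\in H^2(\Omega)$ and $\vw\in H^2\cap H^1_0(\Omega;\R^3)$ satisfy $M^{-1}\le\vr_0+\tilde\vr\le M$ and
\[
\|\nabla\tilde\vr\|_{L^6(\Omega)}+\|\nabla^2\tilde\vr\|_{L^2(\Omega)}\le c\,\ep^{-1/2},\qquad\|\nabla^2\vw\|_{L^2(\Omega)}\le c\,\ep^{-3/2},
\]
with $c=c(K,M,\mu,\eta,p)$ small. Then $[\vr_0+\tilde\vr,\vu_0+\vw]$ generates a global strong solution.
\end{Corollary}

\begin{proof}
By (\ref{fr}) and integration by parts, $\|\vw\|_{L^2}\lesssim\ep\|\nabla\vw\|_{L^2}\lesssim\ep^2\|\nabla^2\vw\|_{L^2}$. With H\"older's inequality for $\nabla\tilde\vr$, this gives $\mathcal N_\ep(\tilde\vr,\vw)\le\delta_0/2$ for small $c$. Since $\mathcal N_\ep$ is a seminorm, Theorem \ref{T1} applies.
\end{proof}

\begin{Remark}
Suppose that $p$ is a power law with exponent greater than $3/2$. By weak-strong uniqueness \cite{FJN}, every finite energy weak solution with data satisfying (\ref{data}) then coincides with the strong solution of Theorem \ref{T1}.
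\end{Remark}

\begin{Remark}
The Reynolds and porous medium equations appear on the slow time scale $\tau=\ep^2t$. In this variable, (\ref{m2}) reads
\[
|\vr(\tau,x)-\vr(\tau',x')|\le C\tau^{-\alpha/2}\big(\ep+d_\Omega(x,x')+|\tau-\tau'|^{1/2}\big)^\alpha,\qquad \tau\ge\ep^2,\quad \tau/2\le\tau'\le\tau .
\]
The densities are therefore asymptotically equicontinuous for $\tau>0$. For data satisfying (\ref{data}), convergence in the mean to a continuous limit, as in the periodic setting of \cite{Mas}, is thus automatically uniform on compact subsets of $\{\tau>0\}$.
\end{Remark}

\begin{thebibliography}{99}
\small

\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg. Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II. \emph{Comm. Pure Appl. Math.} 17 (1964), 35--92.

\bibitem{AvLi} M. Avellaneda, F.-H. Lin. Compactness methods in the theory of homogenization. \emph{Comm. Pure Appl. Math.} 40 (1987), 803--847.

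\bibitem{Av} J. D. Avrin. Large-eigenvalue global existence and regularity results for the Navier--Stokes equation. \emph{J. Differential Equations} 127 (1996), 365--390.

\bibitem{BFJN} P. Bella, E. Feireisl, B. J. Jin, A. Novotn\'y. Robustness of strong solutions to the compressible Navier--Stokes system. arXiv:1404.1550.

\bibitem{BFN} P. Bella, E. Feireisl, A. Novotn\'y. Dimension reduction for compressible viscous fluids. \emph{Acta Appl. Math.} 134 (2014), 111--121.

\bibitem{ChSa} L. Chupin, R. Sart. Compressible flows: new existence results and justification of the Reynolds asymptotic in thin films. \emph{Asymptot. Anal.} 76 (2012), 193--231.

\bibitem{DaTo} R. Danchin, P. Tolksdorf. Critical regularity issues for the compressible Navier--Stokes system in bounded domains. \emph{Math. Ann.} 387 (2023), 1903--1959.

\bibitem{DG} E. De Giorgi. Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari. \emph{Mem. Accad. Sci. Torino} (3) 3 (1957), 25--43.

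\bibitem{DL} R. J. DiPerna, P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{FJN} E. Feireisl, B. J. Jin, A. Novotn\'y. Relative entropies, suitable weak solutions, and weak-strong uniqueness for the compressible Navier--Stokes system. \emph{J. Math. Fluid Mech.} 14 (2012), 717--730.

\bibitem{Ge} F. W. Gehring. The $L^p$-integrability of the partial derivatives of a quasiconformal mapping. \emph{Acta Math.} 130 (1973), 265--277.

\bibitem{GiSt} M. Giaquinta, M. Struwe. On the partial regularity of weak solutions of nonlinear parabolic systems. \emph{Math. Z.} 179 (1982), 437--451.

\bibitem{GuIm} J. Guerand, C. Imbert. Log-transform and the weak Harnack inequality for kinetic Fokker--Planck equations. \emph{J. Inst. Math. Jussieu} 22 (2023), 2749--2774.

\bibitem{HaKo} P. Haj{\l}asz, P. Koskela. Sobolev met Poincar\'e. \emph{Mem. Amer. Math. Soc.} 145 (2000), no. 688.

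\bibitem{HNO} R. M. H\"ofer, \v S. Ne\v casov\'a, F. Oschmann. Quantitative homogenization of the compressible Navier--Stokes equations towards Darcy's law. Preprint, 2024.

\bibitem{HLX} X. Huang, J. Li, Z. Xin. Global well-posedness of classical solutions with large oscillations and vacuum to the three-dimensional isentropic compressible Navier--Stokes equations. \emph{Comm. Pure Appl. Math.} 65 (2012), 549--585.

\bibitem{Lu} Y. Lu (joint work with S. Li and Y. Sun). Global well-posedness to the isentropic compressible Navier--Stokes equations on 3D thin domains. Lecture at the IASM--BIRS workshop 23w5066, Hangzhou, 2023.

\bibitem{MaNo} D. Maltese, A. Novotn\'y. Compressible Navier--Stokes equations on thin domains. \emph{J. Math. Fluid Mech.} 16 (2014), 571--594.

\bibitem{Mas} N. Masmoudi. Homogenization of the compressible Navier--Stokes equations in a porous medium. \emph{ESAIM Control Optim. Calc. Var.} 8 (2002), 885--906.

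\bibitem{MaNi} A. Matsumura, T. Nishida. Initial boundary value problems for the equations of motion of compressible viscous and heat-conductive fluids. \emph{Comm. Math. Phys.} 89 (1983), 445--464.

\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski, J. Szeftel. On the implosion of a compressible fluid II: singularity formation. \emph{Ann. of Math.} 196 (2022), 779--889.

\bibitem{Mo} J. Moser. A Harnack inequality for parabolic differential equations. \emph{Comm. Pure Appl. Math.} 17 (1964), 101--134.

\bibitem{Ne} J. Ne\v cas. Sur les normes \'equivalentes dans $W^{(k)}_p(\Omega)$ et sur la coercivit\'e des formes formellement positives. In \emph{\'Equations aux d\'eriv\'ees partielles}, Presses Univ. Montr\'eal, 1966, 102--128.

\bibitem{RaSe} G. Raugel, G. R. Sell. Navier--Stokes equations on thin 3D domains I. Global attractors and global regularity of solutions. \emph{J. Amer. Math. Soc.} 6 (1993), 503--568.

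\bibitem{SC} L. Saloff-Coste. A note on Poincar\'e, Sobolev, and Harnack inequalities. \emph{Internat. Math. Res. Notices} (1992), no. 2, 27--38.

\bibitem{Sh} Z. Shen. Compactness and large-scale regularity for Darcy's law. \emph{J. Math. Pures Appl.} 163 (2022), 673--701.

\bibitem{TeZi} R. Temam, M. Ziane. Navier--Stokes equations in three-dimensional thin domains with various boundary conditions. \emph{Adv. Differential Equations} 1 (1996), 499--546.

\bibitem{Va} A. Valli. Periodic and stationary solutions for compressible Navier--Stokes equations via a stability method. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 10 (1983), 607--647.

\end{thebibliography}

\end{document}
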